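\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\ps}[2]{\langle #1\,|\,#2\rangle}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[All traveling waves of the (CS) equation]{All traveling waves of the Calogero--Sutherland derivative nonlinear Schr\"odinger equation}
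\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all solutions $e^{i\varphi(t)}v(x-ct)$ of the focusing and defocusing equations
\[
i\partial_tu+\partial_x^2u\pm\frac2i\,u\,\partial_x\Pi(|u|^2)=0,\qquad x\in\T,
\]
where $\Pi$ is the Szeg\H{o} projector. The profile may have any mass, and may lie in the critical Hardy space $L^2_+(\T)$ or in $H^1(\T)$. This settles two open problems of Badreddine. Besides the plane waves and the one-phase waves, the focusing equation has exactly one further family, in which two phases with different wave numbers move at a common speed. These waves exist precisely for masses greater than $1$. They are all orbitally unstable, and some are limits of data that blow up in finite time. The other focusing waves in $L^2_+(\T)$ are orbitally stable whenever their Lax spectrum is simple.
\end{abstract}

\maketitle
\tableofcontents

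\section{\textbf{Introduction}}

Traveling waves are the simplest coherent solutions of a dispersive equation, and much of its long-time theory is organized around them. For an integrable equation, examples can often be found from an ansatz. Proving that a list of examples is exhaustive is a different problem, especially when the profile equation is nonlocal.

We solve this problem for the \emph{Calogero--Sutherland derivative nonlinear Schr\"odinger equation}
\begin{equation}\label{CS}\tag{CS}
i\partial_tu+\partial_x^2u+2\sigma\,u\,D\Pi(|u|^2)=0,\qquad x\in\T=\R/2\pi\Z .
\end{equation}
Here $D=-i\partial_x$, and $\Pi$ is the orthogonal projector of $L^2(\T)$ onto the Hardy space
\[
L^2_+=\{u\in L^2(\T):\ \widehat u(n)=0\text{ for }n<0\}.
\]
The equation is called focusing, or (CS$^+$), if $\sigma=1$, and defocusing, or (CS$^-$), if $\sigma=-1$.

Badreddine \cite{Ba25} classified the solutions $u_0(x-ct)$ of (CS$^-$) in the Hardy space. For (CS$^+$) she proved that their profiles are rational and gave two families of examples. She left open the classification for (CS$^+$) and, for both signs, the description of waves carrying a phase factor $e^{i\varphi(t)}$ \cite[Section 7]{Ba25}. Our approach is to attach to each wave a finite-dimensional invariant subspace of the Lax operator, to show that its dimension is at most three, and to recover the wave from it.

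\subsection{Main results}\hfill

\noindent\textbf{Setting and notation.}
We write $z=e^{ix}$, $\N=\{1,2,\dots\}$, $\N_0=\N\cup\{0\}$ and $\ps fg=\int_0^{2\pi}f\bar g\,\frac{dx}{2\pi}$. The associated norm is $\|\cdot\|$, and $\|u\|^2$ is the \emph{mass}. In Fourier variables \eqref{CS} reads
\begin{equation}\label{fourier}
i\partial_t\widehat u(n)=n^2\widehat u(n)-2\sigma\sum_{j\ge1}j\,\widehat{|u|^2}(j)\,\widehat u(n-j),\qquad n\in\Z .
\end{equation}
The sum converges for $u\in H^1(\T)$ and is finite for $u\in L^2_+$. In particular, \eqref{fourier} holds for every limit in $C_tL^2_+$ of smooth solutions. A \emph{traveling wave} is a solution of \eqref{fourier} of the form
\begin{equation}\label{tw}
u(t,x)=e^{i\varphi(t)}v(x-c't),\qquad v\in L^2_+\cup H^1(\T),\quad c'\in\R,\quad \varphi\in C(\R;\R).
\end{equation}

The first family of profiles is the one found in \cite{Ba25}.

\begin{defi}\label{def1}
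A \emph{one-phase profile of speed $c$} is a function
\[
w=\alpha+\frac{\beta}{1-pz^k},\qquad k\in\N,\quad 0<|p|<1,\quad \alpha,\beta\in\R,
\]
with $\alpha\beta+\dfrac{\beta^2}{1-|p|^2}=\sigma k$ and $c=-k\Big(1+\dfrac{2\alpha}\beta\Big)$.
\end{defi}

We begin with the defocusing equation, for which this family is enough.

\begin{theorem}[Traveling waves of (CS$^-$)]\label{thm-def}
The traveling waves of \textup{(CS$^-$)} are exactly the functions
\begin{equation}\label{boost}
u(t,x)=e^{i\theta}e^{im(x-mt)}\,w\big(x-(c+2m)t\big),\qquad \theta\in\R,\quad m\in\Z,
\end{equation}
where $w$ is a constant or a one-phase profile of speed $c$.
\end{theorem}

For constant $\varphi$ and $v\in L^2_+$ this is \cite[Theorem 1.1]{Ba25}. The focusing equation requires a second family.

\begin{defi}\label{def2}
Let $k_1,k_2\in\N$ and $c,\nu\in\R$ satisfy
\begin{equation}\label{range}
k_1<c<k_2,\qquad \frac{c+k_1}2<\nu<\frac{c+k_2}2 .
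\end{equation}
For $j=1,2$ put $a_j=\frac{c-k_j}2$, $b_j=\frac{c+k_j}2$ and $r_j=b_j/a_j$. Set
\[
q(\zeta_1,\zeta_2)=1-\zeta_1-\zeta_2+\kappa\zeta_1\zeta_2,\qquad
\kappa=\Big(\frac{k_2-k_1}{k_2+k_1}\Big)^2 .
\]
Choose $p_1,p_2\in\C$ with
\[
|p_j|^2=\frac{\nu-b_j}{\kappa\,r_j(\nu-a_j)} .
\]
If $\nu=c$, assume also that there is no $z$ on the unit circle at which $p_1z^{k_1}$ and $p_2z^{k_2}$ are both positive. Then
\begin{equation}\label{two}
w=\sqrt{\frac{-\nu}{r_1r_2}}\;\frac{q(r_1p_1z^{k_1},\,r_2p_2z^{k_2})}{q(p_1z^{k_1},\,p_2z^{k_2})}
\end{equation}
is called a \emph{two-phase profile of speed $c$}.
\end{defi}

The following theorem is our main result.

\begin{theorem}[Traveling waves of (CS$^+$)]\label{thm-foc}
The traveling waves of \textup{(CS$^+$)} are exactly the functions \eqref{boost} in which $w$ is a constant, a one-phase profile of speed $c$, or a two-phase profile of speed $c$.
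\end{theorem}

We call these plane waves, one-phase waves and two-phase waves, respectively.

\begin{remark}\label{example}
The choice $k_1=1$, $k_2=3$, $c=\nu=2$, $p_1=\frac23$, $p_2=-\frac25$ gives the solution
\[
u(t,x)=\sqrt{30}\;\frac{1-2\xi-2\xi^3+\xi^4}{15-10\xi+6\xi^3-\xi^4},\qquad \xi=e^{i(x-2t)},
\]
of mass $2$. No two-phase wave has the modulus of a plane wave or of a one-phase wave; see Subsection \ref{ss-mass}.
\end{remark}

For the waves considered in \cite{Ba25}, the answer is as follows.

\begin{corollary}\label{cor}
Up to a constant phase, the solutions $u_0(x-ct)$ of \textup{(CS$^+$)} with $u_0\in L^2_+$ are:
\begin{enumerate}
\item the constants and the plane waves $Ce^{im(x-mt)}$, $m\in\N$;
\item those for which $u_0$ is a one-phase or two-phase profile of speed $c$;
\item those for which $c=m\in\N$ and $u_0=z^mw$, where $w$ is a one-phase profile with $2k\alpha=(m-k)\beta$.
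\end{enumerate}
The set of masses of the two-phase profiles is $(1,\infty)$.
\end{corollary}

The case $k=1$ of (3) is the second family of examples in \cite[Theorem 1.2]{Ba25}.

We next describe the focusing flow near these waves. The orbit of a profile $v$ is $\mathcal O(v)=\{e^{i\theta}v(\cdot-x_0):\theta,x_0\in\R\}$. We call $v\in L^2_+$ \emph{orbitally stable} if for each $\eps>0$ there is $\delta>0$ with the following property: every smooth $u_0\in L^2_+$ with $\|u_0-v\|<\delta$ generates a global smooth solution that stays within $L^2$-distance $\eps$ of $\mathcal O(v)$. The Lax operator $L_v$ is recalled in \eqref{lax}.

\begin{theorem}[Stability and instability]\label{thm-stab}
Let $v\in L^2_+$ be the profile of a traveling wave of \textup{(CS$^+$)}.
\begin{enumerate}
\item If the wave is a plane wave or a one-phase wave, and $L_v$ has simple spectrum, then $v$ is orbitally stable.
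\item If it is a two-phase wave, then $v$ is not orbitally stable.
\item If it is a two-phase wave with $\nu=c$, then $v$ is the limit in $C^\infty(\T)$ of data in $L^2_+$, of the same mass as $v$, whose solutions blow up in finite time in every $H^s$, $s>0$.
\end{enumerate}
\end{theorem}

The spectrum in (1) is computed in Lemma \ref{spec}. It is simple outside a null set of parameters, and no smallness of the mass is needed.

\subsection{Background on the equation}

\subsubsection{Well-posedness and blow-up}
Badreddine \cite{Ba24} proved global well-posedness in $H^s\cap L^2_+$, $s\ge0$, for all defocusing data and for focusing data of mass less than $1$. For the line, see G\'erard--Lenzmann \cite{GL24} and Killip--Laurens--Vi\c san \cite{KLV25}. X.~Chen and Lenzmann \cite{CL26} described finite-time blow-up for finite gap data on $\T$, and constructed blow-up solutions of every mass in $(1,\infty)\setminus\{2\}$. Theorem \ref{thm-stab}(3), applied to Remark \ref{example}, supplies the mass $2$. They also showed that the plane waves $\sqrt k\,z^{jk}$, $j,k\in\N$, are unstable by blow-up. Thus the hypothesis on the spectrum in Theorem \ref{thm-stab}(1) cannot simply be dropped.

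\subsubsection{Integrability}
Let $T_gh=\Pi(gh)$ denote the Toeplitz operator with symbol $g$. The Lax operator of \eqref{CS} is the self-adjoint operator
\begin{equation}\label{lax}
L_u=D-\sigma T_uT_{\bar u}
\end{equation}
on $L^2_+$ \cite{GL24,Ba24}. Its finite gap potentials were characterized in \cite{Ba25}. For (CS$^-$), Badreddine \cite{Ba26} has since constructed global Birkhoff coordinates, analogous to those of G\'erard--Kappeler \cite{GK21} for the Benjamin--Ono equation. That construction uses the simplicity of the spectrum, which can fail for (CS$^+$). Our classification argument does not need simplicity.

\subsubsection{Earlier work on traveling waves}
On $\R$, the focusing traveling waves in $H^1$ are all obtained from one ground state by symmetries \cite{GL24}. Matsuno \cite{Ma23} constructed multiphase solutions of the focusing equation by the bilinear method. J.~Chen and Pelinovsky \cite{CP25} used this method to study one-phase waves and breathers. They also proved stability results for constant solutions, and conjectured that the periodic waves are linearly stable.

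The algebraic shape of \eqref{two} is that of a two-phase solution in this formalism, and we claim no novelty for the ansatz. What is new is that two phases can lock into a smooth traveling wave, the exact parameter range in which they do, and the proof that no other wave exists. The table summarizes the result.

\begin{center}
\medskip
\begin{tabular}{|l|c|c|}\hline
Traveling waves on $\T$&(CS$^-$)&(CS$^+$)\\\hline
Plane waves and one-phase waves \cite{Ba25}&every positive mass&every positive mass\\\hline
Two-phase waves&none&every mass $>1$\\\hline
Any other wave&none&none\\\hline
\end{tabular}
\medskip
\end{center}

\subsection{Outline of the paper}
Section \ref{s-spec} contains the spectral argument common to both signs. Sections \ref{s-def} and \ref{s-foc} treat the defocusing and focusing equations, and Section \ref{s-stab} deals with stability. Profiles are taken to be smooth in these sections. Section \ref{s-reg} shows, independently, that they always are. Section \ref{s-open} lists two remaining questions.

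\section{\textbf{Spectral properties of a traveling wave}}\label{s-spec}

\subsection{Removing the phase factor}
Let \eqref{tw} be a traveling wave with $v\ne0$. Equation \eqref{fourier}, at any $n$ with $\widehat v(n)\neq0$, is a first-order linear differential equation with constant coefficients for $e^{i\varphi}$. Hence $\varphi(t)=\varphi(0)+\omega t$ with $\omega\in\R$, and \eqref{fourier} becomes
\begin{equation}\label{prof0}
(D^2-c'D+\omega)v=2\sigma\,v\,D\Pi(|v|^2),
\end{equation}
understood coefficient by coefficient.

\begin{lemma}\label{reduce}
The nonzero smooth traveling waves are exactly the functions \eqref{boost} in which $w\in L^2_+$ is a nonzero smooth solution of
\begin{equation}\label{prof}
(D^2-cD)w=2\sigma\,w\,D\Pi(|w|^2).
\end{equation}
The representation can always be chosen with $\widehat w(0)\ne0$.
\end{lemma}

\begin{proof}
Let $v$ solve \eqref{prof0}. The function $W=D\Pi(|v|^2)$ has only positive frequencies, so multiplication by $W$ is triangular in the Fourier basis, as for the operators studied by Gasymov \cite{Ga80}. Choose $N$ with $n^2-c'n+\omega\ge 2\|W\|_{L^\infty}+1$ for all $n\le-N$, and let $E$ be the projector onto these frequencies. Since $E(Wv)=E(W\,Ev)$, we get
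\[
(2\|W\|_{L^\infty}+1)\|Ev\|\le2\|W\|_{L^\infty}\|Ev\| .
\]
So $Ev=0$, and $v=z^mw$ with $m\in\Z$, $w\in L^2_+$ and $\widehat w(0)\ne0$.

The $m$-th coefficient of \eqref{prof0} gives $m^2-c'm+\omega=0$. With $c=c'-2m$ this reads
\begin{equation}\label{omega}
\omega=m(c+m).
\end{equation}
Whenever \eqref{omega} holds, equation \eqref{prof0} for $z^mw$ is equivalent to \eqref{prof} for $w$, and \eqref{tw} takes the form \eqref{boost}. This proves both directions.
\end{proof}

\subsection{An operator commuting with the Lax operator}
For the rest of this section, $w\in L^2_+$ is a smooth solution of \eqref{prof}. Let $S$ be multiplication by $z$. Put $T=T_w$ and
\[
L=D-\sigma TT^*,\qquad \Lambda=L+\sigma\ps{\cdot}{w}w,\qquad H=D^2-cD-2\sigma TDT^* .
\]
Up to a factor and the term $cD$, the operator $H$ is the second member of the Lax pair used in \cite{KLV25}. The next lemma is a stationary form of the Lax equation and of the shift identities of \cite{Ba24}.

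\begin{lemma}\label{comm}
We have $Hw=0$, $H1=0$ and $\Lambda1=0$. On smooth functions in $L^2_+$,
\begin{equation}\label{ids}
[H,L]=0,\qquad \Lambda S=S(L+1),\qquad HS=S(H+2L+1-c).
\end{equation}
\end{lemma}

\begin{proof}
The identity $Hw=0$ is \eqref{prof}. Since $T^*1=\ps1w$ is constant, $H1=0$ and $\Lambda1=0$. Next,
\[
DS=S(D+1),\qquad TS=ST,\qquad T^*Sh=ST^*h+\ps{Sh}{w}1 .
\]
These give the second identity in \eqref{ids}. As $D1=0$, they also give $TDT^*S=ST(D+1)T^*$, and the third identity follows.

For the first, write $T_1=T_{Dw}=[D,T]$, $T_2=T_{D^2w}=[D,T_1]$ and $W=D\Pi(|w|^2)$. Then $[D,T^*T]=T_{D|w|^2}=T_W-T_W^*$, and
\begin{align*}
[D,TT^*]&=T_1T^*-TT_1^*,\\
[D^2,TT^*]&=2T_1DT^*-2TDT_1^*+T_2T^*-TT_2^*,\\
[D,TDT^*]&=T_1DT^*-TDT_1^*,\\
[TDT^*,TT^*]&=T_{wW}T^*-TT_{wW}^* .
\end{align*}
Therefore
\begin{align*}
[H,L]&=-\sigma[D^2-cD,TT^*]+2\sigma[D,TDT^*]+2[TDT^*,TT^*]\\
&=-\sigma\big(T_{Hw}T^*-TT_{Hw}^*\big)=0.\qedhere
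\end{align*}
\end{proof}

The operator $H$ is a symmetric first-order perturbation of $D^2$. It is therefore self-adjoint on $H^2(\T)\cap L^2_+$, with compact resolvent and smooth eigenfunctions. By Lemma \ref{comm}, the finite-dimensional space
\[
K=\ker H
\]
contains $1$ and $w$, and is invariant under $L$ and $\Lambda$.

\begin{lemma}\label{chain}
Let $f\in K$ satisfy $Lf=af$.
\begin{enumerate}
\item If $k:=c-2a\in\N$, then $S^kf\in K$ and $\Lambda S^kf=(a+k)S^kf$.
\item If $c-2a\notin\N$, then $S^jf\perp K$ for every $j\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that
\begin{equation}\label{ind}
LS^jf=(a+j)S^jf,\qquad HS^jf=j(j+2a-c)S^jf,
\end{equation}
which is true for $j=0$. By \eqref{ids},
\[
\Lambda S^{j+1}f=(a+j+1)S^{j+1}f,\qquad HS^{j+1}f=(j+1)(j+1+2a-c)S^{j+1}f .
\]
If $j+1=c-2a$, this is (1). Otherwise $S^{j+1}f$ belongs to an eigenspace of $H$ with nonzero eigenvalue. It is then orthogonal to $K$, and in particular to $w$. So $L$ and $\Lambda$ agree on it, and \eqref{ind} holds for $j+1$. Both statements follow by induction.
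\end{proof}

\begin{prop}[Structure of $K$]\label{structure}
Write $\dim K=n+1$. There are positive integers $k_1\le\dots\le k_n$, a real number $\nu$, and orthonormal bases $(f_j)_{0\le j\le n}$ and $(g_j)_{0\le j\le n}$ of $K$ such that $Lf_j=a_jf_j$ and $\Lambda g_j=b_jg_j$, where
\begin{gather*}
a_0=\nu,\qquad b_0=0,\qquad g_0=1,\\
a_j=\frac{c-k_j}2,\qquad b_j=\frac{c+k_j}2,\qquad g_j=z^{k_j}f_j\qquad(1\le j\le n).
\end{gather*}
Moreover, $n\le1$ if $\sigma=-1$, and $n\le2$ if $\sigma=1$.
\end{prop}

\begin{proof}
Take an orthonormal basis of $K$ consisting of eigenvectors of $L$. At most one of its elements falls under case (2) of Lemma \ref{chain}. Indeed, suppose that two of them, $f$ and $f'$, do. From $S^jf\perp f$ for all $j\ge1$ we get $|f|=1$, as in \cite[Proposition 5.2]{Ba25}. Likewise $|f'|=1$. But $S^jf\perp f'$ and $S^jf'\perp f$ for all $j\ge0$. So every Fourier coefficient of $f\overline{f'}$ vanishes, which is impossible.

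For each basis vector $f_j$ falling under case (1), put $g_j=S^{k_j}f_j\in K$, where $k_j=c-2a_j$. These vectors are orthonormal. If $k_i=k_j$, this is because $S$ is an isometry. If $k_i\ne k_j$, it is because their $\Lambda$-eigenvalues differ. They are also orthogonal to $1\in K$, so there are at most $n$ of them. Hence there are exactly $n$, and together with $1$ they form a basis of $K$. We call the remaining eigenvector $f_0$.

The spaces $\spn(f_1,\dots,f_n)$ and $\spn(g_1,\dots,g_n)$ meet in a subspace $V$ of dimension at least $n-1$. Since $a_j<c/2<b_j$ for $j\ge1$, every nonzero $h\in V$ satisfies
\[
\sigma|\ps hw|^2=\ps{\Lambda h}h-\ps{Lh}h>0 .
\]
If $\sigma=-1$, this forces $V=\{0\}$. If $\sigma=1$, it shows that $h\mapsto\ps hw$ is injective on $V$, so $\dim V\le1$.
\end{proof}

\section{\textbf{Traveling waves of the defocusing equation}}\label{s-def}

The two lemmas of this section hold for both signs. The first is the substitution carried out in \cite[Section 3.2]{Ba25}.

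\begin{lemma}\label{subst}
Let $w=\alpha+\beta/(1-pz^k)$ with $\alpha,\beta\in\C$, $\beta\neq0$, $k\in\N$ and $0<|p|<1$. Then $w$ solves \eqref{prof} if and only if it is a unimodular multiple of a one-phase profile of speed $c$.
\end{lemma}

\begin{proof}
The function $y=1/(1-pz^k)$ satisfies
\begin{equation}\label{y}
Dy=k(y^2-y),\qquad |y|^2=\frac{y+\bar y-1}{1-|p|^2}.
\end{equation}
Hence $D\Pi(|w|^2)=\gamma Dy$ with $\gamma=\bar\alpha\beta+|\beta|^2/(1-|p|^2)$. After division by $Dy$, equation \eqref{prof} becomes
\[
\beta(2ky-k-c)=2\sigma\gamma(\alpha+\beta y).
\]
This holds if and only if $\gamma=\sigma k$ and $c=-k(1+2\alpha/\beta)$. The last relation makes $\alpha/\beta$ real.
\end{proof}

\begin{lemma}\label{onephase}
In Proposition \ref{structure}, assume that $\widehat w(0)\ne0$ and that $w,f_l\in\spn(1,g_l)$ for some $l\ge1$. Then $w$ is a constant or a unimodular multiple of a one-phase profile of speed $c$.
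\end{lemma}

\begin{proof}
Put $k=k_l$. We have $f_l=s+pz^kf_l$ with $|s|^2+|p|^2=1$. Since $f_l\neq0$, we have $s\ne0$. Thus $|p|<1$, and
\[
w=\widehat w(0)+\frac{Bz^k}{1-pz^k}\qquad\text{for some }B\in\C .
\]
If $p=0$, the coefficient of $z^{2k}$ in \eqref{prof} gives $\overline{\widehat w(0)}B^2=0$, so $w$ is constant. If $p\ne0$ and $B\ne0$, Lemma \ref{subst} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-def}]
The listed functions are traveling waves by Lemmas \ref{reduce} and \ref{subst}. For the converse, Proposition \ref{reg} and Lemma \ref{reduce} reduce us to a smooth solution $w\in L^2_+$ of \eqref{prof} with $\widehat w(0)\neq0$. By Proposition \ref{structure}, $n\le1$. If $n=0$, then $w\in K=\C1$. If $n=1$, then $K=\spn(1,g_1)$ and Lemma \ref{onephase} applies.
\end{proof}

\section{\textbf{Traveling waves of the focusing equation}}\label{s-foc}

In this section and the next, $\sigma=1$.

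\subsection{Explicit two-phase solutions}\label{ss-two}
We allow the two phases to have different speeds, since this is needed in Section \ref{s-stab}. Let $k_1,k_2\in\N$ and $c_1,c_2,\nu\in\R$. Put $a_0=\nu$, $b_0=0$, and $a_j=\frac{c_j-k_j}2$, $b_j=\frac{c_j+k_j}2$ for $j=1,2$. Assume that
\begin{equation}\label{nested}
a_2<0<a_1<b_1<\nu<b_2 .
\end{equation}
For $c_1=c_2=c$ this is the same as \eqref{range}.

We use a generating function and a Cauchy-type matrix, in the manner of \cite{GK21,Ba26}. The $a_i$ and $b_j$ interlace, so there are positive numbers $X_i,Y_j$ with
\begin{equation}\label{R}
R(\lambda):=\prod_{j=0}^2\frac{b_j-\lambda}{a_j-\lambda}=1+\sum_{i=0}^2\frac{X_i^2}{a_i-\lambda},\qquad
\frac1{R(\lambda)}=1-\sum_{j=0}^2\frac{Y_j^2}{b_j-\lambda}.
\end{equation}
Taking residues gives
\begin{equation}\label{XY}
Y_0^2=-\frac{\nu a_1a_2}{b_1b_2},\quad
X_1^2=\frac{k_1a_1(b_2-a_1)}{(\nu-a_1)(a_1-a_2)},\quad
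Y_1^2=\frac{k_1(\nu-b_1)(b_1-a_2)}{b_1(b_2-b_1)},
\end{equation}
and $X_2^2,Y_2^2$ are obtained by exchanging the indices $1$ and $2$. Define
\[
O_{ij}=\frac{X_iY_j}{b_j-a_i},\qquad 0\le i,j\le2 .
\]
The relations $R(b_j)=0$ and $R'(b_j)=Y_j^{-2}$ show that the $j$-th column of $O$ is a unit eigenvector of $\diag(a_i)+XX^{\mathsf T}$ with eigenvalue $b_j$, and that its scalar product with $X$ is $Y_j$. Thus $O$ is orthogonal, and
\begin{equation}\label{O}
O^{\mathsf T}\big(\diag(a_i)+XX^{\mathsf T}\big)O=\diag(b_j),\qquad O^{\mathsf T}X=Y .
\end{equation}
For $j=1,2$ set $r_j=b_j/a_j$ and $\rho_j=O_{jj}\in(0,1)$. Let
\[
\kappa=\frac{(a_1-a_2)(b_2-b_1)}{(b_2-a_1)(b_1-a_2)}=1-\frac{k_1k_2}{(b_2-a_1)(b_1-a_2)}\in(0,1),\qquad
d_j=\frac{\nu-c_j}{a_jb_j}.
\]
From \eqref{XY} and the identity $1+\nu d_j=(\nu-a_j)(\nu-b_j)/(a_jb_j)$ we obtain
\begin{equation}\label{entries}
\rho_j^2=\frac{\nu-b_j}{\kappa r_j(\nu-a_j)},\qquad
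O_{12}O_{21}=(1-\kappa)\rho_1\rho_2,\qquad
\frac{O_{12}^2}{O_{21}^2}=\frac{1+\nu d_2}{1+\nu d_1}.
\end{equation}
Finally, fix $\phi_1,\phi_2\in\R$ and put $\eta_j=e^{i\phi_j}e^{ik_j(x-c_jt)}$ and $\zeta_j=\rho_j\eta_j$. With $q(\zeta_1,\zeta_2)=1-\zeta_1-\zeta_2+\kappa\zeta_1\zeta_2$, define
\begin{equation}\label{u}
Q=q(\zeta_1,\zeta_2),\qquad P=q(r_1\zeta_1,r_2\zeta_2),\qquad u=Y_0\,\frac PQ .
\end{equation}
If $c_1=c_2=c$, then $u=w(x-ct)$, where $w$ is given by \eqref{two} with $p_j=\rho_je^{i\phi_j}$.

\begin{lemma}[Zeros of the denominator]\label{zeros}
On the set $\{|\zeta_1|\le\rho_1,\ |\zeta_2|\le\rho_2\}$, the polynomial $q$ can vanish only at $(\rho_1,\rho_2)$. It vanishes there if and only if $d_1=d_2$. When $c_1=c_2=c$, this condition means $\nu=c$.
\end{lemma}

\begin{proof}
Let $O'=(O_{ij})_{1\le i,j\le2}$ and $o=(O_{10},O_{20})^{\mathsf T}$. The rows of $O$ are orthonormal, so $I-O'O'^{\mathsf T}=oo^{\mathsf T}$ has determinant zero. As $\det O'=\kappa\rho_1\rho_2$, this says
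\[
1+\kappa^2\rho_1^2\rho_2^2=\rho_1^2+\rho_2^2+O_{12}^2+O_{21}^2 .
\]
Together with \eqref{entries}, it gives
\[
q(\rho_1,\rho_2)\,q(-\rho_1,-\rho_2)=(1+\kappa\rho_1\rho_2)^2-(\rho_1+\rho_2)^2=(O_{12}-O_{21})^2 .
\]
The numbers $q(-\rho_1,-\rho_2)$, $O_{12}$ and $O_{21}$ are positive. So $q(\rho_1,\rho_2)\ge0$, and by \eqref{entries} equality holds exactly when $d_1=d_2$.

For $|\zeta_1|\le\rho_1$, the equation $q=0$ means $\zeta_2=\mu(\zeta_1)$, where $\mu(\zeta)=(1-\zeta)/(1-\kappa\zeta)$. This M\"obius map sends the disc $|\zeta|\le\rho_1$ bijectively onto the disc with diameter $[\mu(\rho_1),\mu(-\rho_1)]\subset(0,\infty)$. Also $\mu(\rho_1)\ge\rho_2$, because $q(\rho_1,\rho_2)\ge0$. Hence $|\mu(\zeta_1)|\le\rho_2$ forces $\zeta_1=\rho_1$ and $\zeta_2=\rho_2$. The last assertion follows from $a_1b_1>0>a_2b_2$.
\end{proof}

\begin{lemma}[Modulus and mass]\label{modulus}
At every point $(t,x)$ where $Q\ne0$, the system
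\begin{equation}\label{system}
f=Og,\qquad g=(1,\eta_1f_1,\eta_2f_2)^{\mathsf T}
\end{equation}
has a unique solution $f,g\in\C^3$. It satisfies $u=\sum_{j=0}^2Y_jg_j$, and
\begin{equation}\label{mod}
|u|^2=k_1+k_2-\nu-2\operatorname{Re}\frac{DQ}Q .
\end{equation}
Let $Z(t)$ be the number of zeros of $Q(t,\cdot)$, as a polynomial in $z$, on the unit circle, counted with multiplicity. Then
\begin{equation}\label{mass}
\|u(t)\|^2=k_1+k_2-\nu-Z(t).
\end{equation}
\end{lemma}

\begin{proof}
Let $M=O'\diag(\eta_1,\eta_2)$ and $F=(f_1,f_2)^{\mathsf T}$. The system reduces to $(I-M)F=o$, and $\det(I-M)=Q$. This gives existence and uniqueness.

The numbers $G_j=Y_jg_j/Y_0$ satisfy
\[
(1-\zeta_1)G_1-\frac{k_1\zeta_1}{b_2-a_1}G_2=-\frac{k_1\zeta_1}{a_1},
\]
and the same equation with the indices exchanged. By Cramer's rule,
\[
QG_1=-\frac{k_1}{a_1}\zeta_1(1-\zeta_2)-\frac{k_1k_2\,\zeta_1\zeta_2}{a_2(b_2-a_1)},
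\]
and symmetrically for $G_2$. We have $1+k_j/a_j=r_j$ and
\[
\kappa+\frac{k_1}{a_1}+\frac{k_2}{a_2}-\frac{k_1k_2}{a_2(b_2-a_1)}-\frac{k_1k_2}{a_1(b_1-a_2)}=\kappa r_1r_2 .
\]
Hence $Q(1+G_1+G_2)=P$, that is, $u=\sum Y_jg_j$.

By \eqref{O}, $u=\sum X_if_i$ and $\sum a_i|f_i|^2+|u|^2=\sum b_j|g_j|^2$. Since $O$ is orthogonal and $|g_j|=|f_j|$ for $j=1,2$, we have $|f_0|=1$. Therefore
\[
|u|^2=-\nu+\tr(\mathsf k\,FF^*),\qquad \mathsf k=\diag(k_1,k_2).
\]
Put $N=(I-M)^{-1}M$. From $oo^{\mathsf T}=I-MM^*$ we get
\[
FF^*=(I+N)(I+N)^*-NN^*=I+N+N^* .
\]
On the other hand $DM=M\mathsf k$, so $DQ/Q=-\tr(N\mathsf k)$. This proves \eqref{mod}.

Finally, $DQ/Q=\sum z/(z-z_l)$, summed over the zeros $z_l$ of $Q(t,\cdot)$. By Lemma \ref{zeros}, all $|z_l|\ge1$. The function $2\operatorname{Re}\frac z{z-z_l}$ on the unit circle has mean zero if $|z_l|>1$, and equals $1$ almost everywhere if $|z_l|=1$. This gives \eqref{mass}.
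\end{proof}

\begin{prop}\label{solution}
The function \eqref{u} is a smooth $L^2_+$-valued solution of \textup{(CS$^+$)} on every time interval on which $Z=0$.
\end{prop}

\begin{proof}
On such an interval $Q$ has no zero in $|z|\le1$. So $u$ is smooth with values in $L^2_+$, and \eqref{mod} gives
\begin{equation}\label{logQ}
D\Pi(|u|^2)=\partial_x^2\log Q .
\end{equation}
Equation (CS$^+$) is then equivalent to the bilinear equation (compare \cite{Ma23,CP25})
\[
i(P_tQ-PQ_t)+P_{xx}Q-2P_xQ_x+PQ_{xx}=0 .
\]
On the left side, a monomial $\zeta^I$ of $P$ and a monomial $\zeta^J$ of $Q$ contribute their product multiplied by $h(I-J)$, where
\[
h(n_1,n_2)=n_1k_1c_1+n_2k_2c_2-(n_1k_1+n_2k_2)^2 .
\]
Let $e_1,e_2$ be the standard basis of $\Z^2$. We have $h(0)=0$, $h(e_j)=2k_ja_j$ and $h(-e_j)=-2k_jb_j$, so $r_jh(e_j)+h(-e_j)=0$. This cancels every coefficient except that of $\zeta_1\zeta_2$, which is
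\[
\kappa\big[r_1r_2h(1,1)+h(-1,-1)\big]+\big[r_1h(1,-1)+r_2h(-1,1)\big].
\]
The two brackets equal
\[
-\frac{2k_1k_2}{a_1a_2}(b_2-a_1)(b_1-a_2)\qquad\text{and}\qquad\frac{2k_1k_2}{a_1a_2}(a_1-a_2)(b_2-b_1).
\]
So this coefficient also vanishes, by the definition of $\kappa$.
\end{proof}

\subsection{Characterization of the traveling waves}

\begin{proof}[Proof of Theorem \ref{thm-foc}]
By Lemma \ref{zeros}, the restriction imposed in Definition \ref{def2} when $\nu=c$ is exactly the condition $Z=0$. Hence all the listed functions are traveling waves, by Lemmas \ref{reduce} and \ref{subst} and Proposition \ref{solution}.

For the converse, Proposition \ref{reg} and Lemma \ref{reduce} again reduce us to a smooth solution $w\in L^2_+$ of \eqref{prof} with $\widehat w(0)\ne0$. After multiplying by a constant phase we may assume $\widehat w(0)>0$. We use the notation of Proposition \ref{structure}. The cases $n=0$ and $n=1$ are handled as in the proof of Theorem \ref{thm-def}, so let $n=2$.

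\smallskip\noindent\textbf{Step 1.} (The degenerate case.)
Suppose that $\ps w{g_j}=0$ for some $j\in\{1,2\}$, and let $l$ be the other index. Then $Lg_j=\Lambda g_j=b_jg_j$. Since $b_j>c/2>a_l$, it follows that $f_l\perp g_j$. Thus $w,f_l\in\spn(1,g_l)$, and Lemma \ref{onephase} applies. From now on we assume $\ps w{g_j}\ne0$ for $j=0,1,2$.

\smallskip\noindent\textbf{Step 2.} (Ordering the eigenvalues.)
On $K$, the operator $\Lambda-L$ is nonnegative and of rank one. So the ordered eigenvalues $\lambda_i$ of $L|_K$ and $\mu_i$ of $\Lambda|_K$ satisfy
\[
\lambda_1\le\mu_1\le\lambda_2\le\mu_2\le\lambda_3\le\mu_3 .
\]
Since $a_1,a_2<c/2<b_1,b_2$, we have $\lambda_2<c/2<\mu_2$. Then $\mu_1<c/2$, which forces $\mu_1=b_0$, and $\lambda_3>c/2$, which forces $\lambda_3=a_0$. Hence
\[
a_2\le0\le a_1<b_1\le\nu\le b_2 .
\]
If $k_1=k_2$, then $a_1=a_2=0<\nu$, so $L|_K\ge0$. This contradicts $\ps{L1}1=-\widehat w(0)^2<0$. Therefore $b_0,b_1,b_2$ are distinct. The determinant formula for a rank-one perturbation gives
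\begin{equation}\label{det}
\prod_{j=0}^2\frac{a_j-\lambda}{b_j-\lambda}=1-\sum_{j=0}^2\frac{|\ps w{g_j}|^2}{b_j-\lambda},\qquad
\prod_{j=0}^2\frac{b_j-\lambda}{a_j-\lambda}=1+\sum_{i=0}^2\frac{|\ps w{f_i}|^2}{a_i-\lambda}.
\end{equation}
The first function has three distinct poles, so no $a_i$ equals any $b_j$. This proves \eqref{nested} with $c_1=c_2=c$.

\smallskip\noindent\textbf{Step 3.} (Recovering $w$.)
Comparing \eqref{det} with \eqref{R}, we find $|\ps w{f_i}|=X_i$ and $|\ps w{g_j}|=Y_j$. In particular $\ps w{g_0}=Y_0$. Multiply $f_0,f_1,f_2,g_1,g_2$ by unimodular constants so that all these inner products are positive. Then $g_j=e^{i\phi_j}z^{k_j}f_j$ for $j=1,2$, with some $\phi_j\in\R$. Moreover,
\[
(b_j-a_i)\ps{f_i}{g_j}=\ps{(\Lambda-L)f_i}{g_j}=X_iY_j .
\]
Thus $f_i=\sum_jO_{ij}g_j$ and $w=\sum_jY_jg_j$. The values of these functions at any $x$ solve \eqref{system} at $t=0$. By Lemma \ref{modulus}, $w$ is given by \eqref{two} wherever the denominator is nonzero.

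\smallskip\noindent\textbf{Step 4.} (The excluded phases.)
Taking traces on $K$ gives
\[
\|w\|^2=\tr(\Lambda-L)|_K=k_1+k_2-\nu .
\]
By \eqref{mass}, $Z(0)=0$. Hence $w$ is a two-phase profile of speed $c$.
\end{proof}

\subsection{The mass and the speed}\label{ss-mass}
By \eqref{logQ} and the normalization $Q|_{z=0}=1$, the modulus of a two-phase profile determines its denominator
\begin{equation}\label{Q}
Q=1-p_1z^{k_1}-p_2z^{k_2}+\kappa p_1p_2z^{k_1+k_2}.
\end{equation}
Identity \eqref{logQ} also holds for constants, with $Q=1$, and for one-phase profiles, with $Q=1-pz^k$. Since \eqref{Q} has four nonzero terms, the three families have different moduli.

\begin{proof}[Proof of Corollary \ref{cor}]
The case of plane waves is immediate. Write any other wave as in \eqref{boost}, with $\widehat w(0)\ne0$. It lies in $L^2_+$ exactly when $m\ge0$. Since $|w|$ is not constant, the speed $c'$ and the factor $e^{i(\varphi(t)-\varphi(0))}$ in \eqref{tw} are uniquely determined. By \eqref{omega}, this factor is trivial if and only if $m=0$ or $w$ has speed $-m$. For $m\geq1$ the second possibility excludes two-phase profiles, whose speed exceeds $1$. For one-phase profiles it reads $2k\alpha=(m-k)\beta$, and then $c'=m$.

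A two-phase profile has mass $k_1+k_2-\nu$. Conditions \eqref{range} imply $k_1<\nu<k_2$, and every such $\nu$ occurs, for instance with $c=\nu$. So the masses for given $k_1,k_2$ fill the interval $(k_1,k_2)$. The union of these intervals is $(1,\infty)$.
\end{proof}

\section{\textbf{Stability and instability}}\label{s-stab}

We use the following known facts; see \cite{Ba24} and \cite[Proposition 2.1]{CL26}. Each smooth $u_0\in L^2_+$ generates a unique maximal smooth solution of (CS$^+$). It conserves $\|u\|^2$ and $\ps{L_uu}u$, and its $H^{1/2}$-norm tends to infinity at any finite endpoint of its lifespan. Throughout the lifespan, Badreddine's explicit formula holds:
\begin{equation}\label{EF}
\widehat u(t,j)=\big\langle\big(e^{-it(2L_{u_0}+1)}S^*\big)^ju_0\,\big|\,1\big\rangle,\qquad j\ge0 .
\end{equation}
Finally, by \cite[Lemma 2.7]{Ba24},
\begin{equation}\label{sharp}
\|T_{\bar u}h\|^2\le\|u\|^2\,\ps{(D+1)h}h,\qquad u\in L^2_+,\quad h\in H^{1/2}\cap L^2_+ .
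\end{equation}

\subsection{Plane waves and one-phase waves}
For $v=Cz^m$ with $m\ge0$, each $z^j$ is an eigenvector of $L_v$. Its eigenvalue is $j$ if $j<m$, and $j-|C|^2$ if $j\ge m$. So the spectrum is simple unless $m\ge1$ and $|C|^2\in\N$.

\begin{lemma}\label{spec}
Let $v=z^mw$, where $m\ge0$ and $w$ is a one-phase profile of speed $c$. Put $y=1/(1-pz^k)$, $\psi=(z^k-\bar p)y$ and $a=(c-k)/2$. A complete system of eigenvectors of $L_v$ is given by
\begin{align*}
L_vz^j&=jz^j,&&0\le j<m,\\
L_v(z^{m+j}y)&=(m+a+j)\,z^{m+j}y,&&0\le j<k,\\
L_v(z^{m+j}\psi)&=(m+k-\|w\|^2+j)\,z^{m+j}\psi,&&j\ge0 .
\end{align*}
In particular, the spectrum is simple if none of $a$, $\|w\|^2$ and $a+\|w\|^2$ is an integer.
\end{lemma}

\begin{proof}
We have $T_{\bar v}z^j=0$ for $j<m$, and $L_vS^m=S^m(L_w+m)$. So we may take $m=0$. For $0\le j<k$, \eqref{y} gives
\[
T_{\bar w}(z^jy)=\Big(\alpha+\frac\beta{1-|p|^2}\Big)z^jy=\frac k\beta\,z^jy .
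\]
Hence $L_w(z^jy)=(j-k-k\alpha/\beta)z^jy=(a+j)z^jy$. Next, $\bar w\psi\in L^2_+$, and
\[
D\psi=k(y+\bar y-1)\psi,\qquad |w|^2=\|w\|^2+k(y+\bar y-2).
\]
This gives the third formula. The system is complete because the functions $z^jy$, $0\le j<k$, span $(\psi L^2_+)^\perp$.
\end{proof}

The next proof combines \eqref{EF} with conservation of mass. This is the method used in \cite{Ba24} to obtain compactness in $L^2_+$.

\begin{proof}[Proof of Theorem \ref{thm-stab}(1)]
Let $u_n$ be smooth solutions whose data $v_n\in L^2_+$ tend to $v$ in $L^2$. Let $t_n$ be any time in the lifespan of $u_n$. We first show that a subsequence of $u_n(t_n)$ converges in $L^2$ to a point of $\mathcal O(v)$.

\smallskip\noindent\textbf{Step 1.} (Passing to the limit.)
By \eqref{sharp},
\[
|\ps{(L_{v_n}-L_v)h}h|\le\|v_n-v\|\,(\|v_n\|+\|v\|)\,\ps{(L_v+1+\|v\|_{L^\infty}^2)h}h .
\]
Hence $L_{v_n}\to L_v$ in the norm resolvent sense \cite[Chapter VI, \S3]{Ka}. The eigenvalues of $L_v$ are simple, so each of its eigenvectors is a limit of eigenvectors of $L_{v_n}$. After a diagonal extraction, the unitary operators $e^{-it_n(2L_{v_n}+1)}$ therefore converge strongly to an operator $U$ that multiplies each eigenvector of $L_v$ by a unimodular constant. Define the power series
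\[
\Phi(h)=\sum_{j\ge0}\ps{(US^*)^jh}1\,z^j=\widehat h(0)+z\,\Phi(US^*h).
\]
By \eqref{EF}, each Fourier coefficient of $u_n(t_n)$ converges to the corresponding coefficient of $\Phi(v)$.

\smallskip\noindent\textbf{Step 2.} (Identifying the limit.)
We have $\Phi(1)=1$, and $1,z,\dots,z^{m-1}$ are eigenvectors of $U$. So $\Phi(z^m)=e^{i\theta}z^m$ for some $\theta$. This settles the case of plane waves.

For a one-phase wave, $z^my,\dots,z^{m+k-1}y$ are also eigenvectors of $U$. Since $y=1+pz^ky$, there is $\chi\in\R$ with
\[
\Phi(z^my)=\Phi(z^m)+p\,\Phi(z^{m+k}y)=e^{i\theta}z^m+pe^{i\chi}z^k\,\Phi(z^my).
\]
Consequently
\[
\Phi(z^mw)=e^{i\theta}z^m\Big(\alpha+\frac\beta{1-pe^{i\chi}z^k}\Big).
\]
In both cases $\Phi(v)\in\mathcal O(v)$. Since $\|u_n(t_n)\|=\|v_n\|\to\|v\|=\|\Phi(v)\|$, the convergence is strong in $L^2$.

\smallskip\noindent\textbf{Step 3.} (Global existence.)
Let $0<\eps\le\frac12$. By Steps 1 and 2, data close enough to $v$ give solutions that stay within $\eps$ of $\mathcal O(v)$ throughout their lifespan. Write $u(t)$ as an element of $\mathcal O(v)$ plus a remainder of norm at most $\frac12$, and apply \eqref{sharp} to the remainder. This gives
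\[
\ps{L_uu}u=\ps{Du}u-\|T_{\bar u}u\|^2\ge\tfrac12\ps{Du}u-\big(\tfrac12+2\|v\|_{L^\infty}^2\big)\|u\|^2 .
\]
The conservation laws then bound $\|u(t)\|_{H^{1/2}}$, so the solution is global.
\end{proof}

\subsection{Two-phase waves}

\begin{proof}[Proof of Theorem \ref{thm-stab}(2) and (3)]
The symmetry $u\mapsto e^{i\theta}e^{im(x-mt)}u(t,x-2mt)$, with $m\geq0$, reduces both statements to the case where $v=w$ is a two-phase profile. We keep $k_1,k_2,\nu,\phi_1,\phi_2$ fixed in \eqref{u} and move $(c_1,c_2)$ slightly away from $(c,c)$. Condition \eqref{nested} persists, and so does $Z(0)=0$. The initial data thus have the mass of $w$, by \eqref{mass}, and tend to $w$ in $C^\infty$.

\smallskip\noindent(2) Let $w_s$ be obtained from $w$ by replacing $p_2$ with $p_2e^{-ik_2s}$. Fix $\tau\in(0,2\pi/(k_1k_2))$ so small that the denominator of $w_s$ has no zero on the unit circle for $0\le s\le\tau$. Take $c_1=c$ and $c_2=c+\eps$. For small $\eps>0$, Proposition \ref{solution} gives a smooth solution $u_\eps$ on $[0,\tau/\eps]$, and
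\[
u_\eps(\tau/\eps,\ \cdot+c\tau/\eps)\longrightarrow w_\tau\qquad\text{uniformly as }\eps\to0 .
\]
It remains to see that $w_\tau$ is not in the compact set $\mathcal O(w)$. If $|w_\tau|=|w(\cdot-x_0)|$, the two functions have the same denominator \eqref{Q}. Then $e^{ik_1x_0}=1$ and $e^{ik_2x_0}=e^{ik_2\tau}$. So $e^{ik_1k_2\tau}=1$, contrary to the choice of $\tau$.

\smallskip\noindent(3) Let $\nu=c$. The functions $d_j=4(\nu-c_j)/(c_j^2-k_j^2)$ vanish at $c_j=c$, and their derivatives there are nonzero and of opposite signs. So for small $\eps>0$ we can solve $d_1=d_2=\eps$ with $c_1<c<c_2$, and $c_j\to c$ as $\eps\to0$.

By Lemma \ref{zeros}, $Z(t)>0$ exactly when $\eta_1=\eta_2=1$ for some $x$. Since $c_1\ne c_2$, the set of such times is nonempty and invariant under translation by $2\pi/(c_2-c_1)$. It is closed and does not contain $0$. Let $t_*$ be its least positive element. Then \eqref{u} is a smooth solution on $[0,t_*)$.

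We conclude from the loss of mass at $t_*$, which is also the blow-up mechanism in \cite{CL26}. As $t\uparrow t_*$, $u(t)\to u(t_*)$ almost everywhere. But $\|u(t_*)\|^2\le\|u(t)\|^2-1$ by \eqref{mass}. So no sequence $u(t_n)$ with $t_n\uparrow t_*$ converges in $L^2$. By Rellich's theorem, $\|u(t)\|_{H^s}\to\infty$ for every $s>0$.
\end{proof}

\section{\textbf{Regularity of the profiles}}\label{s-reg}

\begin{prop}\label{reg}
For either sign, every solution $v\in L^2_+\cup H^1(\T)$ of \eqref{prof0} is smooth.
\end{prop}

\begin{proof}
If $v\in H^s$ for an integer $s\ge1$, then the right side of \eqref{prof0} is in $H^{s-1}$, so $v\in H^{s+1}$. This settles the case $v\in H^1$.

Let $v\in L^2_+$, and put
\[
\tau(N)=\Big(\sum_{n\ge N}|\widehat v(n)|^2\Big)^{1/2},\qquad
h_n=\frac1n\sum_{0\le l<n}|\widehat v(l)|,\qquad
\eps_n=\max_{1\le j\le n}\frac{j\,\tau(j)}n .
\]
Then $\eps_n\to0$, and $(h_n)\in\ell^2$ by Hardy's inequality. The Cauchy--Schwarz inequality gives $|\widehat{|v|^2}(j)|\le\|v\|\,\tau(j)$. So there is a constant $C$ such that, for $N$ large and all $n\ge N$,
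\[
|\widehat v(n)|\le\frac C{n^2}\sum_{j=1}^nj\,\tau(j)\,|\widehat v(n-j)|
\le C\,\tau(N/2)\,h_n+\frac{C\eps_n}n\sum_{N/2\le l<n}|\widehat v(l)| .
\]
The two terms on the right account for $j>n/2$ and $j\le n/2$, respectively. Take the $\ell^2$-norm over $n\ge N$ and use Hardy's inequality again:
\[
\tau(N)\le C\Big[\Big(\sum_{n\ge N}h_n^2\Big)^{1/2}+2\sup_{n\ge N}\eps_n\Big]\,\tau(N/2).
\]
The bracket tends to $0$ as $N\to\infty$. Hence $\tau(2^j)$ decays faster than any geometric sequence, and $v$ is smooth.
\end{proof}

\section{\textbf{Open problems}}\label{s-open}

1. Theorem \ref{thm-stab} does not decide the stability of plane waves and one-phase waves whose Lax operator has a double eigenvalue. Some of these plane waves are unstable by \cite{CL26}. Are all such waves unstable?

\smallskip
2. For $\nu\neq c$, the instability proved here is a drift of one phase relative to the other. Is the three-dimensional torus obtained by varying $\theta$, $\arg p_1$ and $\arg p_2$ stable as a set?

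\end{document}
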